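\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}

\begin{document}

\title[Elementary proofs of parabolic Morrey estimates]
{Elementary proofs of the parabolic Adams and Chiarenza--Frasca
theorems and of related embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Krylov's embedding theorems for parabolic
Morrey spaces. The Adams theorem is derived from Chebyshev's inequality
and Fubini's theorem, with no maximal function and no covering argument.
The Chiarenza--Frasca theorem takes one application of Vitali's lemma.
The only result from harmonic analysis needed for the mixed-norm
estimates, global or local, is the maximal theorem on the real line.
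\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq1$ and suppose that the $L_q$-averages of a function
on $\bR^d$ over all balls of radius $\rho$ are at most $\rho^{-\beta}$,
where $q>1$ and $0<\beta\le d/q$. Adams \cite{Ad75} showed that the
$L_r$-averages of its Riesz potential of order $\alpha\in(0,\beta)$ are
then at most $N\rho^{\alpha-\beta}$, where $r(\beta-\alpha)=q\beta$.

With a view to equations with singular drift, Krylov \cite{Kr21} developed
the corresponding parabolic theory. In the notation of Section
\ref{s2}, his two central results (Theorems 3.1 and 4.1 there) are
\begin{align}
\|P_\alpha f\|_{E_{r,\beta-\alpha}}&\le N\|f\|_{E_{q,\beta}},
&&r(\beta-\alpha)=q\beta,\label{A}\\
\|bP_1f\|_{L_p}&\le N\|b\|_{E_{q,1}}\|f\|_{L_p},&&1<p<q\le d+2.\label{CF}
\end{align}
His most general embedding (Theorem 5.11 there) is a local mixed-norm
estimate of the gradient built on \eqref{A}. Our aim is to prove all three
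theorems, for the full range of their parameters, by simpler means.

The usual proofs of \eqref{A} and of its elliptic original
\cite{Ad75,CF87,Kr21} follow Hedberg \cite{He72}. They split the potential
at a radius depending on the point and then invoke the Hardy--Littlewood
maximal theorem. In Sections \ref{s2} and \ref{s3} the radius depends only
on the level set being measured, and $f$ is truncated at the matching
height. One averaging operator then takes the place of the maximal
function, and it preserves integrals. Both devices are classical:
see the proofs of the maximal theorem and of the
Hardy--Littlewood--Sobolev theorem in \cite[Chapters I and V]{St70}.
The way they are combined here is close to Ledoux's proof of improved
Sobolev inequalities \cite{Le03}.

The elliptic form of \eqref{CF} goes back to Fefferman and Phong
(see \cite{Fe83}), Adams \cite{Ad86}, and Chiarenza and Frasca \cite{CF90}.
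The proofs in \cite{CF90,Kr21,Kr23} first replace $b$ with a majorant a
power of which is an $A_1$-weight. The shortest earlier proof known to us
is in \cite{Kr24}; see \cite{Kr25} for the parabolic setting. It combines
duality, an estimate of the sharp function of a potential, the
Fefferman--Stein sharp function theorem, and the maximal theorem.
Section \ref{s4} uses none of these, and the whole argument is about as
long as the proof of the maximal theorem alone. Its first step is a form
of the pointwise inequalities of \cite{He72,Ad75,We75}. Its second step is
a direct proof of a weighted maximal inequality of the type due to
Fefferman and Stein \cite{FS71} and Sawyer \cite{Sa82}. Inequalities of
these two kinds were combined before in \cite{GM01,MPS24,HKST26} to obtain
two-weight and trace estimates.

Section \ref{s5} deals with mixed norms. In \cite{Kr21} they are handled
by Muckenhoupt's theorem and Rubio de Francia's extrapolation, and the
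local estimates further require extension operators, Poincar\'e and
interpolation inequalities, and Campanato's iteration. We use instead the
lemma that gives \eqref{A}, a duality argument in the manner of
\cite{FS71}, and one pointwise bound for the gradient. That bound is a
simple case of the integral representations of Sobolev and Il'in
(see \cite{BIN75}).

The notation is mostly that of \cite{Kr21}. Points of $\bR^{d+1}$ are
written $z=(t,x)$, $B_\rho(x)$ is the open ball in $\bR^d$, and
\[
C_\rho(t,x)=[t,t+\rho^2)\times B_\rho(x),\qquad
B_\rho=B_\rho(0),\qquad C_\rho=C_\rho(0,0).
\]
The indicator and the Lebesgue measure of a set $\Gamma$ are $I_\Gamma$
and $|\Gamma|$. By $Du$ and $D^2u$ we mean the gradient and the Hessian in
$x$, and $C_0^\infty=C_0^\infty(\bR^{d+1})$. All functions are Borel.
Constants $N$ depend only on $d$ and on the exponents in the statement
at hand.

\begin{remark}
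One intermediate result, Theorem 5.6 of \cite{Kr21}, is stated there also
for an infinite exponent in $t$. We prove all its other cases and show in
Remark \ref{endpoint} that this one is false. The three theorems named
above do not involve it.
\end{remark}

\section{Preliminary estimates}\label{s2}

For $Q\subset\bR^{d+1}$, $q\in[1,\infty)$, and $0<\beta\le(d+2)/q$, the
Morrey norm is
\begin{equation}\label{norm}
\|g\|_{E_{q,\beta}(Q)}=\sup_{\rho>0,\,z\in Q}\rho^\beta\,
\frac{\|gI_{Q\cap C_\rho(z)}\|_{L_q}}{\|I_{C_\rho}\|_{L_q}},
\end{equation}
and $Q$ is omitted when it is $\bR^{d+1}$. The potential studied in
\cite{Kr21} is
\[
P_\alpha f(t,x)=\int_0^\infty\!\!\int_{\bR^d}
s^{-(d+2-\alpha)/2}e^{-|y|^2/s}f(t+s,x+y)\,dyds.
\]

It is convenient to center the cylinders. Put
$[z]=\max(|x|,\sqrt{2|t|})$. Then $[z-z']$ is a metric, with open balls
\[
K_\rho(t,x)=(t-\rho^2/2,t+\rho^2/2)\times B_\rho(x),\qquad
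K_\rho=K_\rho(0,0).
\]
Up to null sets these are exactly the translates of $C_\rho$, so they
give the same norm in $E_{q,\beta}$. For $f\geq0$ set
\[
A_\rho f(z)=\frac1{|K_\rho|}\int_{K_\rho(z)}f\,dz',\qquad
J_\alpha f=\int_0^\infty\rho^{\alpha-1}A_\rho f\,d\rho .
\]
The first lemma allows us to work with $J_\alpha$ only.

\begin{lemma}\label{kernel}
If $0<\alpha<d+2$, $f\ge0$, and $u\in C_0^\infty$, then
\[
P_\alpha f\le NJ_\alpha f,\qquad |Du|\le NJ_1|\partial_tu+\Delta u|.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $J_\alpha$ is the convolution with
\[
|K_1|^{-1}\int_{[z]}^\infty\rho^{\alpha-d-3}\,d\rho=N[z]^{\alpha-d-2}.
\]
If $z=(s,y)$, $s>0$, and $\xi=|y|/\sqrt s$, then
$[z]=\sqrt s\max(\xi,\sqrt2)$. The first inequality follows because
$\max(\xi,\sqrt2)^{d+2-\alpha}e^{-\xi^2}$ is bounded. For the second, recall
that
\[
u(t,x)=-\int_0^\infty\!\!\int_{\bR^d}(4\pi s)^{-d/2}e^{-|y|^2/(4s)}
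(\partial_tu+\Delta u)(t+s,x+y)\,dyds.
\]
The $y$-gradient of this kernel has length
$Ns^{-(d+1)/2}\xi e^{-\xi^2/4}\le N[z]^{-d-1}$.
\end{proof}

Given $0<\alpha<\beta$ and $\lambda\ge1$, define
\[
T_\lambda g=\frac{\alpha}{\sigma^{\alpha}}\int_0^\sigma
\rho^{\alpha-1}A_\rho g\,d\rho,\qquad\text{where }\sigma=\lambda^{-1/\beta}.
\]
This is the convolution with an even probability density. Hence, for
$g,w\geq0$,
\begin{equation}\label{T}
\int_{\bR^{d+1}}T_\lambda g\,dz=\int_{\bR^{d+1}}g\,dz,\qquad
\int_{\bR^{d+1}}wT_\lambda g\,dz=\int_{\bR^{d+1}}gT_\lambda w\,dz.
\end{equation}
The next lemma is our substitute for Hedberg's inequality.

\begin{lemma}\label{level}
Let $0<\alpha<\beta$ and let $f\geq0$ satisfy $A_\rho f\le\rho^{-\beta}$
for all $\rho>0$. Define $U$ and $f_\lambda$ by
\[
J_\alpha f=cU^{1-\alpha/\beta},\qquad
c=\frac2\alpha+\frac1{\beta-\alpha},\qquad
f_\lambda=fI_{K_2}I_{f>\lambda}.
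\]
Then for every $\lambda\ge1$
\begin{equation}\label{key}
\lambda I_{U>\lambda}\le T_\lambda f_\lambda\quad\text{in }K_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in K_1$ and $\sigma=\lambda^{-1/\beta}\le 1$. For $\rho\le\sigma$
we have $K_\rho(z)\subset K_2$, so that
$A_\rho f(z)\le\lambda+A_\rho f_\lambda(z)$. For $\rho>\sigma$ we use the
hypothesis. This gives
\[
J_\alpha f(z)\le\frac{\sigma^\alpha}{\alpha}
\big(\lambda+T_\lambda f_\lambda(z)\big)
+\frac{\sigma^{\alpha-\beta}}{\beta-\alpha}.
\]
If $T_\lambda f_\lambda(z)\le\lambda$, the right-hand side is at most
$c\lambda^{1-\alpha/\beta}$, and so $U(z)\le\lambda$.
\end{proof}

\section{The parabolic Adams theorem}\label{s3}

The following is Theorem 3.1 of \cite{Kr21}.

\begin{theorem}\label{adams}
Let $q\in(1,\infty)$, $0<\alpha<\beta\le(d+2)/q$, and
$r(\beta-\alpha)=q\beta$. Then for all $f\ge0$
\[
\|J_\alpha f\|_{E_{r,\beta-\alpha}}\le N\|f\|_{E_{q,\beta}},
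\]
and, by Lemma \ref{kernel}, the same holds for $P_\alpha$.
\end{theorem}

\begin{proof}
We may assume that $\|f\|_{E_{q,\beta}}=1$. Replacing $f$ with
$\rho^\beta f(t+\rho^2\cdot,x+\rho\,\cdot)$ preserves this norm and replaces
$J_\alpha f$ with
$\rho^{\beta-\alpha}(J_\alpha f)(t+\rho^2\cdot,x+\rho\,\cdot)$. It is
therefore enough to bound the integral of $(J_\alpha f)^r$ over $K_1$.

H\"older's inequality gives $A_\rho f\le\rho^{-\beta}$, so Lemma
\ref{level} applies, and $(J_\alpha f)^r=c^rU^q$. Integrating \eqref{key}
and using \eqref{T}, we find
\[
\lambda\,|K_1\cap\{U>\lambda\}|\le\int_{K_2}fI_{f>\lambda}\,dz,
\qquad\lambda\ge1.
\]
Consequently,
\begin{align*}
\int_{K_1}U^q\,dz
&\le|K_1|+q\int_1^\infty\lambda^{q-2}\int_{K_2}fI_{f>\lambda}\,dz\,d\lambda\\
&\le|K_1|+\frac q{q-1}\int_{K_2}f^q\,dz\le N.\qedhere
\end{align*}
\end{proof}

Taking $\alpha=1$ and using Lemma \ref{kernel}, we get the gradient
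estimate.

\begin{corollary}\label{grad}
If $q>1$, $1<\beta\le(d+2)/q$, $r(\beta-1)=q\beta$, and $u\in C_0^\infty$,
then $\|Du\|_{E_{r,\beta-1}}\le N\|\partial_tu+\Delta u\|_{E_{q,\beta}}$.
\end{corollary}

\section{The parabolic Chiarenza--Frasca theorem}\label{s4}

We use Vitali's lemma in the following form \cite[Theorem 1.2]{Hei01}.
Every family of balls with bounded radii in a metric space has a disjoint
subfamily such that each ball of the family meets a selected ball of at
least half its radius. For the balls $K_\rho(z)$ such a subfamily is at
most countable.

Theorem 4.1 of \cite{Kr21} is the case $\alpha=1$ of the next result.

\begin{theorem}\label{cf}
Let $1<p<q<\infty$, $0<\alpha\le(d+2)/q$, and $b\in E_{q,\alpha}$. Then
for all $f\geq0$
\begin{equation}\label{cf1}
\|bJ_\alpha f\|_{L_p}\le N\|b\|_{E_{q,\alpha}}\|f\|_{L_p},
\end{equation}
and the same holds for $P_\alpha$. If $\alpha=1$, then for all
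$u\in C_0^\infty$
\[
\big\||b|\,|Du|\big\|_{L_p}
\le N\|b\|_{E_{q,1}}\|\partial_tu+\Delta u\|_{L_p}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{kernel} only \eqref{cf1} needs proof. We may assume that
$0\le b<\infty$, $\|b\|_{E_{q,\alpha}}=1$, and $f\in L_p$. Put
\[
w_\rho=(1+\rho^\alpha b)^q,\qquad
S=\sup_{\rho>0}w_\rho(A_\rho f)^p,\qquad
W_\lambda=\sup_{\rho>0}w_\rho I_{A_\rho f>2\lambda}.
\]
By continuity in $\rho$, the suprema can be taken over rational $\rho$, so
they are measurable. Note that $w_\rho$ is nondecreasing in $\rho$ and that
$A_\rho w_\rho\le2^q$ by Minkowski's inequality.

Since $A_\rho f\le S^{1/p}w_\rho^{-1/p}$ and $q>p$, the substitution
$\tau=\rho^\alpha b$ gives
\begin{equation}\label{cf2}
bJ_\alpha f\le S^{1/p}\int_0^\infty
\frac{b\rho^{\alpha-1}\,d\rho}{(1+\rho^\alpha b)^{q/p}}
\le\frac{p}{\alpha(q-p)}\,S^{1/p}.
\end{equation}
It remains to estimate the integral of $S$.

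Fix $\lambda>0$. The balls on which the average of $f$ exceeds $2\lambda$
have bounded radii, because $f\in L_p$. Let $K^i=K_{\rho_i}(z_i)$ be those
selected by Vitali's lemma. If $A_\rho f(z)>2\lambda$, then
$\rho\le2\rho_i$ and $z\in K_{3\rho_i}(z_i)$ for some $i$. Hence
\[
W_\lambda\le\sum_iw_{3\rho_i}I_{K_{3\rho_i}(z_i)}.
\]
Also, the average of $fI_{f>\lambda}\geq f-\lambda$ over $K^i$ exceeds
$\lambda$. Therefore
\[
\int_{\bR^{d+1}}W_\lambda\,dz\le2^q3^{d+2}\sum_i|K^i|
\le\frac N\lambda\int_{\bR^{d+1}}fI_{f>\lambda}\,dz.
\]
Finally, $W_\lambda\ge w_\rho$ whenever $\lambda<A_\rho f/2$, so that
$S\le p2^p\int_0^\infty\lambda^{p-1}W_\lambda\,d\lambda$. Thus
\[
\int_{\bR^{d+1}}S\,dz\le N\int_0^\infty\lambda^{p-2}
\int_{\bR^{d+1}}fI_{f>\lambda}\,dz\,d\lambda=N\|f\|_{L_p}^p,
\]
and \eqref{cf1} follows from \eqref{cf2}.
\end{proof}

\section{Estimates in mixed norms}\label{s5}

For $q_1,q_2\in[1,\infty]$ let $\|g\|_{L_{q_1,q_2}}$ be the
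$L_{q_2}(\bR)$-norm of $t\mapsto\|g(t,\cdot)\|_{L_{q_1}(\bR^d)}$. For
$0<\beta\le d/q_1+2/q_2$ define $E_{q_1,q_2,\beta}(Q)$ by \eqref{norm} with
$L_{q_1,q_2}$ in place of $L_q$.

For $w\geq0$ on $\bR$ let $Mw(t)$ be the supremum of the averages of $w$
over the intervals centered at $t$. The Hardy--Littlewood theorem
\cite[Chapter I]{St70} says that
$\|Mw\|_{L_p(\bR)}\le N\|w\|_{L_p(\bR)}$ for $p>1$. If $w$ is regarded as
a function on $\bR^{d+1}$ independent of $x$, then $A_\rho w\le Mw$, and
hence
\begin{equation}\label{TM}
T_\lambda w\le Mw.
\end{equation}

\begin{theorem}\label{mixed}
Let $q_1\in(1,\infty]$, $q_2\in(1,\infty)$,
$0<\alpha<\beta\le d/q_1+2/q_2$, and $r_i(\beta-\alpha)=q_i\beta$ for
$i=1,2$. Then for all $f\geq0$
\[
\|J_\alpha f\|_{E_{r_1,r_2,\beta-\alpha}}\le N\|f\|_{E_{q_1,q_2,\beta}}.
\]
By Lemma \ref{kernel}, the same holds for $P_\alpha$, and Corollary
\ref{grad} extends to these norms.
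\end{theorem}

\begin{proof}
Let $\|f\|_{E_{q_1,q_2,\beta}}=1$. As in the proof of Theorem \ref{adams},
Lemma \ref{level} applies, and it is enough to show that
\begin{equation}\label{goal}
\|UI_{K_1}\|_{L_{q_1,q_2}}\le N.
\end{equation}
If $q_1=\infty$, put $h(t)=I_{|t|<2}\|f(t,\cdot)\|_{L_\infty(B_2)}$. Then
$f_\lambda\le h$ a.e., so \eqref{key} and \eqref{TM} give
$U\le\max(1,Mh)$ in $K_1$. Since $\|h\|_{L_{q_2}(\bR)}\le N$, this yields
\eqref{goal}.

Let $q_1<\infty$. Choose $m\in(1,q_1)$ so close to $q_1$ that
$p:=mq_2/q_1>1$, and put
\[
h(t)=I_{|t|<2}\Big(1+\int_{B_2}f^{q_1}\,dx\Big)^{1/m},\qquad
G(t)=I_{|t|<1/2}\int_{B_1}(U^{q_1}-1)_+\,dx.
\]
We know that $\|h\|_{L_p(\bR)}\le N$, and \eqref{goal} will follow from
$\|G^{1/m}\|_{L_p(\bR)}\le N$.

Let $g_\lambda=f_\lambda^mh^{1-m}$ in $K_2$ and $g_\lambda=0$ elsewhere.
By \eqref{key}, H\"older's inequality, and \eqref{TM},
\[
\lambda^mI_{U>\lambda}\le(T_\lambda f_\lambda)^m
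\le(Mh)^{m-1}T_\lambda g_\lambda\quad\text{in }K_1,\quad\lambda\geq1.
\]
As $0<Mh<\infty$ a.e., we can set $V=G(Mh)^{1-m}$. For any
$w=w(t)\geq0$, the last inequality, \eqref{T}, and \eqref{TM} imply
\begin{align*}
\int_\bR Vw\,dt
&=q_1\int_1^\infty\lambda^{q_1-1}\int_{K_1}
I_{U>\lambda}(Mh)^{1-m}w\,dz\,d\lambda\\
&\le q_1\int_1^\infty\lambda^{q_1-m-1}\int_{K_2}g_\lambda Mw\,dz\,d\lambda\\
&\le\frac{q_1}{q_1-m}\int_{K_2}f^{q_1}h^{1-m}Mw\,dz
\le N\int_\bR hMw\,dt\le N\|w\|_{L_{p/(p-1)}(\bR)}.
\end{align*}
By duality $\|V\|_{L_p(\bR)}\le N$. Since
$G^{1/m}=V^{1/m}(Mh)^{1-1/m}\le V+Mh$, the required bound follows.
\end{proof}

\begin{remark}\label{endpoint}
For $q_2=\infty$ the estimate for $P_\alpha$ fails whenever
$0<\alpha<\beta\le d/q_1$. Put $\gamma=\beta q_1\le d$. Let
$\Gamma=\{0\}$ if $\gamma=d$, and otherwise let $\Gamma$ be the product of
$d$ copies of the symmetric self-similar Cantor set of dimension
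$1-\gamma/d$. Let $\delta(x)$ be the distance from $x$ to $\Gamma$. Then
for $0<\tau\le1$ and all $\rho$ and $x$
\[
|B_\rho(x)\cap\{\delta<\tau\}|\le N\tau^\gamma\rho^{d-\gamma},\qquad
|\{0<\delta<\tau\}|\ge N^{-1}\tau^\gamma .
\]
This is clear for $\gamma=d$, and for $\gamma<d$ it is seen by counting the
cubes of side comparable to $\tau$ in the construction of $\Gamma$.

By the first bound, $f=t^{-\beta/2}I_{\delta^2(x)<t<1}$ belongs to
$E_{q_1,\infty,\beta}$. Let $t>0$ and $\sqrt t<\delta=\delta(x)<1/4$.
Keeping only $4\delta^2<s<5\delta^2$ and $|y|<\delta$ in the definition of
$P_\alpha$, we get $P_\alpha f(t,x)\ge N^{-1}\delta^{\alpha-\beta}$. By the
second bound,
\[
\int_{\delta<1/4}(P_\alpha f)^{r_1}(t,x)\,dx
\ge N^{-1}\int_{\sqrt t<\delta<1/4}\delta^{-\gamma}\,dx\to\infty
\quad\text{as }t\downarrow0.
\]
Thus $P_\alpha f\notin E_{r_1,\infty,\beta-\alpha}$.
\end{remark}

We turn to estimates in a cylinder. They rest on the following lemma,
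which uses the values of $u$ in the cylinder only.

\begin{lemma}\label{point}
Let $u\in C_0^\infty$, $f=(|\partial_tu|+|D^2u|)I_{C_1}$, and
$\varepsilon\in(0,1]$. Then in $C_1$
\begin{equation}\label{pt}
|Du|\le N(d)\int_0^\varepsilon A_{2\rho}f\,d\rho
+N(d)\varepsilon^{-1}A_{2\varepsilon}(|u|I_{C_1}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $z=(t,x)\in C_1$. For $(s,y)\in C_1$ and $\rho\in[0,1]$ put
\[
z_\rho=\big(t+\rho^2(s-t),\,x+\rho(y-x)\big).
\]
Both $[0,1)$ and $B_1$ are convex, so for $\rho>0$ the map
$(s,y)\mapsto z_\rho$ sends $C_1$ into $C_1\cap K_{2\rho}(z)$. Its Jacobian
is $\rho^{d+2}$. Hence for any $g$
\begin{equation}\label{jac}
\int_{C_1}|g(z_\rho)|\,dyds\le NA_{2\rho}(|g|I_{C_1})(z).
\end{equation}
Fix $\zeta\in C_0^\infty(B_1)$ with $\int\zeta\,dy=1$ and set
\[
v(\rho)=\int_{C_1}\zeta(y)Du(z_\rho)\,dyds,
\]
so that $v(0)=Du(z)$. For smooth $g$ we have
$\rho\,(Dg)(z_\rho)=D_y[g(z_\rho)]$. Using this with $g=u$ and
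$g=\partial_tu$ and integrating by parts in $y$, we obtain
\begin{align*}
v(\varepsilon)&=-\varepsilon^{-1}\int_{C_1}u(z_\varepsilon)D\zeta(y)\,dyds,\\
v'(\rho)&=\int_{C_1}\big[\zeta(y)D^2u(z_\rho)(y-x)
-2(s-t)\partial_tu(z_\rho)D\zeta(y)\big]\,dyds.
\end{align*}
Now write $v(0)=v(\varepsilon)-\int_0^\varepsilon v'(\rho)\,d\rho$ and apply
\eqref{jac}.
\end{proof}

Part (i) below is Theorem 5.11 of \cite{Kr21}, and part (ii) is Lemma 5.10
there. For $q_1=q_2$ they give Theorem 3.10 of that paper and the
interpolation inequality for Morrey norms in its Lemma 3.9.

\begin{theorem}\label{local}
Let $q_1,q_2\in(1,\infty)$, $0<\beta\le d/q_1+2/q_2$, and
$u\in C_0^\infty$. Write $E$ for $E_{q_1,q_2,\beta}$.

{\rm(i)} If $\beta>1$ and $r_i(\beta-1)=q_i\beta$ for $i=1,2$, then for
all $R\in(0,\infty]$
\[
\|Du\|_{E_{r_1,r_2,\beta-1}(C_R)}
\le N\big\||\partial_tu|+|D^2u|\big\|_{E(C_R)}+NR^{-2}\|u\|_{E(C_R)}.
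\]

{\rm(ii)} For all $R\in(0,\infty)$ and $\varepsilon\in(0,1]$
\[
\|Du\|_{E(C_R)}\le N\varepsilon R\big\||\partial_tu|+|D^2u|\big\|_{E(C_R)}
+N\varepsilon^{-1}R^{-1}\|u\|_{E(C_R)}.
\]
\end{theorem}

\begin{proof}
Since $\|u\|_E<\infty$, the case $R=\infty$ follows from the others by
monotone convergence. By parabolic scaling we may take $R=1$.

First note that $\|g\|_{E(C_1)}=\|gI_{C_1}\|_E$ for any $g$. Indeed, if
$C_\rho(t,x)$ meets $C_1$, the intersection can only grow when $t$ is
replaced with $\max(t,0)$ and $x$ with the nearest point of $\bar B_1$.
Points $x\in\partial B_1$ are reached from inside by Fatou's lemma.

Let $f$ be as in Lemma \ref{point}. With $\varepsilon=1$, \eqref{pt} gives
\[
|Du|I_{C_1}\le NJ_1f+N\|u\|_{L_1(C_1)}I_{C_1}.
\]
Take the $E_{r_1,r_2,\beta-1}$-norm. By Theorem \ref{mixed} the first term
contributes at most $N\|f\|_E$. In the second,
$\|u\|_{L_1(C_1)}\le N\|u\|_{E(C_1)}$ by H\"older's inequality, and
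\[
\|I_{C_1}\|_{E_{r_1,r_2,\beta-1}}
\le\sup_{\rho>0}\rho^{\beta-1}\min\big(1,\rho^{-d/r_1-2/r_2}\big)=1,
\]
because $d/r_1+2/r_2=(d/q_1+2/q_2)(\beta-1)/\beta\ge\beta-1>0$. This
proves (i).

The norm of $E$ is translation invariant, so $\|A_\rho g\|_E\le\|g\|_E$ by
Minkowski's inequality. Multiplying \eqref{pt} by $I_{C_1}$ and taking the
$E$-norm, we get (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad75} D.R. Adams, \emph{A note on Riesz potentials}, Duke Math.
J. 42 (1975), 765--778.

\bibitem{Ad86} D.R. Adams, \emph{Weighted nonlinear potential theory},
Trans. Amer. Math. Soc. 297 (1986), 73--94.

\bibitem{BIN75} O.V. Besov, V.P. Il'in, and S.M. Nikol'skii,
\emph{Integral representations of functions and imbedding theorems},
Nauka, Moscow, 1975 (in Russian).

\bibitem{CF87} F. Chiarenza and M. Frasca, \emph{Morrey spaces and
Hardy--Littlewood maximal function}, Rend. Mat. Appl. (7) 7 (1987),
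273--279.

\bibitem{CF90} F. Chiarenza and M. Frasca, \emph{A remark on a paper by
C. Fefferman}, Proc. Amer. Math. Soc. 108 (1990), 407--409.

\bibitem{Fe83} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer.
Math. Soc. 9 (1983), 129--206.

\bibitem{FS71} C. Fefferman and E.M. Stein, \emph{Some maximal
inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{GM01} J. Garc\'{\i}a-Cuerva and J.M. Martell, \emph{Two-weight
norm inequalities for maximal operators and fractional integrals on
non-homogeneous spaces}, Indiana Univ. Math. J. 50 (2001), 1241--1280.

\bibitem{HKST26} N. Hatano, R. Kawasumi, H. Saito, and H. Tanaka,
\emph{The Adams trace theorem for product Morrey spaces},
arXiv:2604.17432.

\bibitem{He72} L.I. Hedberg, \emph{On certain convolution inequalities},
Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Hei01} J. Heinonen, \emph{Lectures on analysis on metric spaces},
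Springer, New York, 2001.

\bibitem{Kr21} N.V. Krylov, \emph{On parabolic Adams's, the
Chiarenza--Frasca theorems, and some other results related to parabolic
Morrey spaces}, Math. Eng. 5 (2023); arXiv:2110.09555.

\bibitem{Kr23} N.V. Krylov, \emph{A remark on a paper of F. Chiarenza and
M. Frasca}, arXiv:2310.12170.

\bibitem{Kr24} N.V. Krylov, \emph{Two results related to elliptic and
parabolic equations. Case of Morrey spaces}, arXiv:2412.17148.

\bibitem{Kr25} N.V. Krylov, \emph{Essentials of Real Analysis and
Morrey--Sobolev spaces for second-order elliptic and parabolic PDEs with
singular first-order coefficients}, arXiv:2505.14863.

\bibitem{Le03} M. Ledoux, \emph{On improved Sobolev embedding theorems},
Math. Res. Lett. 10 (2003), 659--669.

\bibitem{MPS24} Z. Mihula, L. Pick, and D. Spector, \emph{Potential trace
inequalities via a Calder\'on-type theorem}, arXiv:2407.03986.

\bibitem{Sa82} E.T. Sawyer, \emph{A characterization of a two-weight norm
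inequality for maximal operators}, Studia Math. 75 (1982), 1--11.

\bibitem{St70} E.M. Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton University Press, 1970.

\bibitem{We75} G.V. Welland, \emph{Weighted norm inequalities for
fractional integrals}, Proc. Amer. Math. Soc. 51 (1975), 143--148.

\end{thebibliography}

\end{document}
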